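\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[A polyhedral space with no smooth renorming]
{A polyhedral Banach space with no smooth or strictly convex renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyhedral space, G\^ateaux differentiable norm, strictly convex norm, locally finite tiling, club guessing}
\subjclass[2020]{Primary: 46B03, 46B26. Secondary: 46B20, 03E05.}
\begin{abstract}
A polyhedral Banach space is constructed, in ZFC, on which no equivalent norm is G\^ateaux differentiable and no equivalent norm is strictly convex. The space has no equivalent norm depending locally on finitely many coordinates, and it has no locally finite tiling by bounded convex bodies. Thus the theorems of Fonf and H\'ajek on tilings and smooth renormings of separable polyhedral spaces fail without separability.
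\end{abstract}
\maketitle

\section{Introduction}
A Banach space is \emph{polyhedral} when every finite-dimensional section of its unit ball is a polytope \cite{k2}, and \emph{isomorphically polyhedral} when this is true of some equivalent norm. Fonf proved that all such spaces, whatever their density, are \(c_0\)-saturated Asplund spaces (\cite{f1}, \cite{f3}). They can nevertheless differ greatly from \(c_0\). Gasparis (\cite{g1}, \cite{g2}) used norming sets of finitely supported measures to build isomorphically polyhedral spaces with infinite-dimensional reflexive quotients.

From the point of view of renorming, separable polyhedral spaces are as well behaved as \(c_0\). Each of them has an equivalent \(C^\infty\) norm \cite{ha}, and even an analytic one \cite{dfh}. A separable Banach space is isomorphically polyhedral if and only if it has an equivalent norm which depends locally on finitely many coordinates (an LFC norm), and if and only if it has a locally finite tiling by bounded convex bodies (\cite{f2}, \cite{ha}). The proofs use a countable boundary, and it has not been known how much of this theory holds for polyhedral spaces in general. In particular, the following three questions are recorded as open, and are shown to be equivalent, by De Bernardi, del R\'{\i}o, Russo and Somaglia \cite{ddrs}. Does every polyhedral Banach space have an equivalent polyhedral LFC norm? Does it have an equivalent polyhedral norm with property \((\Delta)\), defined in Section \ref{S0}? Does it have a locally finite tiling by bounded convex bodies?

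We answer these questions in the negative. In fact, polyhedrality does not yield even a G\^ateaux differentiable norm or a strictly convex one.

\begin{Thm} \label{main}
There is a locally compact, locally countable Hausdorff space \(L\) such that \(X = C_0(L)\) has the following properties.
\begin{enumerate}
\item For every \(\epsilon > 0\) there is a polyhedral norm \(\|\cdot\|\) on \(X\) with \(\|x\|_\infty \leq \|x\| \leq (1+\epsilon)\|x\|_\infty\) for all \(x \in X\).
\item No equivalent norm on \(X\) is G\^ateaux differentiable, strictly convex or Kadec.
\item No equivalent norm on \(X\) is LFC or has property \((\Delta)\), and \(X\) has no locally finite tiling by bounded convex bodies.
\end{enumerate}
\end{Thm}

The theorem is proved in ZFC, with \(X\) of density at most \(\max\{\aleph_2, \mathfrak{c}\}\). Under Jensen's principle \(\diamondsuit\) the same proof gives density \(\aleph_1\). In the classification of \cite{dp} and \cite{fv}, the norms in (1) are (V)-polyhedral. Since (IV)-polyhedrality, also known as property \((*)\), implies \((\Delta)\) \cite[Observation 3.5]{fv}, the classes (IV) and (V) are different even up to isomorphism.

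Earlier results on non-separable spaces pointed the other way. A space \(C(K)\) has an equivalent polyhedral norm if it has a linear Talagrand operator, or if \(K\) is \(\sigma\)-discrete \cite{fpst1}, and in both cases it has an equivalent \(C^\infty\) norm (\cite{h2}, \cite{hh}). Conditions on boundaries which produce polyhedral norms \cite{fpst2} have likewise been shown to produce \(C^\infty\) norms (\cite{b}, \cite{sm}). For a tree \(T\), the space \(C_0(T)\) is isomorphically polyhedral exactly when it has an equivalent \(C^\infty\) norm (\cite{fpst1}, \cite{h3}).

The first Asplund space with neither a G\^ateaux differentiable nor a strictly convex renorming is due to Haydon \cite{h1}. It is built on a tree, and so by the result just quoted it is not isomorphically polyhedral. We borrow from Haydon the idea of stabilizing a monotone quantity attached to an arbitrary norm. Our space \(L\) is obtained by adding limit points recursively, in the manner of Ostaszewski \cite{o} and of Ciesielski and Pol \cite{cp}, and the recursion is guided by Shelah's club guessing theorem \cite{sh}. The formula for the polyhedral norm is modelled on the norms associated with Talagrand operators (\cite{h2}, \cite{fpst1}). Remark \ref{r1} explains how it differs from them.

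\section{Preliminaries} \label{S0}
All Banach spaces are real, and \cite{dgz} is our reference for renorming theory. By a \emph{gauge} on a Banach space \(X\) we mean a sublinear functional \(p\) for which there are constants \(0 < a \leq b\) with \(a\|x\| \leq p(x) \leq b\|x\|\) for all \(x\). Equivalent norms are gauges, and so is the Minkowski functional of a bounded convex set having \(0\) in its interior. The set
\[B_p = \{f \in X^* : \, f(x) \leq p(x) \text{ for all } x \in X\}\]
is weak\(^*\) compact. We say that \(f\) \emph{supports} \(p\) at \(x\) if \(f \in B_p\) and \(f(x) = p(x)\). By the Hahn--Banach theorem, \(p\) is supported at every point.

A norm is G\^ateaux differentiable if and only if it has a unique supporting functional at each unit vector. It is \emph{strictly convex} if its unit sphere contains no non-trivial segment, and \emph{Kadec} if the weak and norm topologies agree on its unit sphere. It has \emph{property} \((\Delta)\) if, at each unit vector, the set of supporting functionals has finitely many extreme points. It is \emph{LFC} if for each unit vector \(x\) there are a neighbourhood \(O\) of \(x\) and \(g_1, \dots, g_r \in X^*\) such that \(\|y\| = \|z\|\) whenever \(y, z \in O\) and \(g_i(y) = g_i(z)\) for all \(i \leq r\).

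A \emph{convex body} is a closed convex set with non-empty interior. A \emph{tiling} of \(X\) is a cover of \(X\) by convex bodies with pairwise disjoint interiors. It is \emph{locally finite} if every point has a neighbourhood meeting only finitely many of its members.

We write \(\omega = \{0,1,2,\dots\}\) and \(\mathfrak{c} = 2^{\aleph_0}\). Let \(\lambda\) be a regular uncountable cardinal. A \emph{club} is a closed unbounded subset of \(\lambda\). We use Fodor's lemma in the following form: if \(b(\alpha) < \alpha\) for all \(\alpha\) in a club, then \(b\) is constant on an unbounded set. A \emph{ladder} at a limit ordinal \(\delta\) is a strictly increasing sequence \((c_\delta(n))_{n \in \omega}\) of ordinals with supremum \(\delta\). A family of ladders \((c_\delta)_{\delta \in S}\), where \(S \subset \lambda\), \emph{guesses clubs} if for every club \(E \subset \lambda\) there is \(\delta \in S\) with \(c_\delta(n) \in E\) for all \(n\). Under \(\diamondsuit\) there is such a family on \(\omega_1\), because \(\diamondsuit\) implies the principle \(\clubsuit\) of \cite{o}. On \(\omega_2\) no additional axiom is needed. This is a theorem of Shelah \cite{sh}, whose short proof we recall.

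\begin{Prop} \label{P0}
There is a family of ladders on \(\omega_2\) which guesses clubs.
\end{Prop}
\begin{proof}
We identify a ladder with its range. Fix a ladder \(D_\delta\) at each \(\delta < \omega_2\) of cofinality \(\omega\). For a club \(E\) containing \(0\), let \(S(E)\) be the set of those \(\delta\) of cofinality \(\omega\) for which \(\sup (E \cap \delta) = \delta\). If \(\delta \in S(E)\), then
\[D_\delta^E = \{\max (E \cap [0,\gamma]) : \, \gamma \in D_\delta\} \setminus \{0\}\]
is a ladder at \(\delta\). Suppose that none of the families \((D_\delta^E)_{\delta \in S(E)}\) guesses clubs. Taking intersections at limit stages, we obtain a decreasing sequence \((E_\xi)_{\xi < \omega_1}\) of clubs containing \(0\) such that \(D_\delta^{E_\xi} \not\subset E_{\xi+1}\) for all \(\xi < \omega_1\) and \(\delta \in S(E_\xi)\). The intersection \(E\) of these clubs is a club. Pick \(\delta \in S(E)\). For each of the countably many \(\gamma \in D_\delta\), the ordinal \(\max(E_\xi \cap [0,\gamma])\) is non-increasing in \(\xi\), and hence eventually constant. So for large \(\xi\) we have \(D_\delta^{E_\xi} = D_\delta^{E_{\xi+1}} \subset E_{\xi+1}\), a contradiction.
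\end{proof}

\section{The main construction} \label{S1}
Fix \(\lambda \in \{\omega_1, \omega_2\}\) and a family of ladders \((c_\delta)_{\delta \in S}\) on \(\lambda\) which guesses clubs. By recursion on \(\delta < \lambda\) we shall define pairwise disjoint sets \(L_\delta\) of cardinality at most \(\mathfrak{c}\). The members of \(L_\delta\) are called the points of \emph{level} \(\delta\). With each such point \(t\) we define a set \(V_t\), consisting of \(t\) and of some points of lower level.

\textbf{Notation}. For \(\alpha \leq \gamma \leq \lambda\), let \(L[\alpha,\gamma) = \bigcup_{\alpha \leq \xi < \gamma} L_\xi\).

Suppose that the levels below \(\delta\) have been defined. We first place in \(L_\delta\) a new point \(o_\delta\), with \(V_{o_\delta} = \{o_\delta\}\). If \(\delta \notin S\), this is the only point of \(L_\delta\). If \(\delta \in S\), let \(\Sigma_\delta\) be the set of all sequences \(\sigma = (s_n)_{n \in \omega}\) in \(L[0,\delta)\) such that
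\begin{equation} \label{E1}
V_{s_n} \subset L[c_\delta(n), c_\delta(n+1)) \quad \text{for all } n \in \omega.
\end{equation}
Since \(|\delta| \leq \aleph_1\), we have \(|L[0,\delta)| \leq \mathfrak{c}\) and so \(|\Sigma_\delta| \leq \mathfrak{c}\). There is a family of \(\mathfrak{c}\) infinite subsets of \(\omega\) with pairwise finite intersections. We may therefore choose infinite sets \(A(\sigma,k) \subset \omega\), for \((\sigma,k) \in \Sigma_\delta \times \omega\), so that sets with different indices have finite intersection. After a finite change in each of them, we also have
\begin{equation} \label{E2}
A(\sigma,k) \cap \{0, \dots, k\} = \{0\}.
\end{equation}
For every \(\sigma = (s_n) \in \Sigma_\delta\) and \(k \in \omega\), place in \(L_\delta\) a new point \(t = t(\sigma,k)\), and set
\begin{equation} \label{E3}
\ch(t) = \{s_n : \, n \in A(\sigma,k)\}, \qquad V_t = \{t\} \cup \bigcup_{s \in \ch(t)} V_s.
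\end{equation}
We call the members of \(\ch(t)\) the \emph{children} of \(t\), and we put \(\ch(o_\delta) = \emptyset\). This completes the recursion. Let \(L = L[0,\lambda)\).

By \eqref{E1}, the union in \eqref{E3} is disjoint. Induction on the level shows that every \(V_t\) is countable and that
\begin{equation} \label{E4}
V_s \subset V_t \quad \text{whenever } s \in V_t.
\end{equation}
Different points may have children in common. The next lemma limits the resulting overlaps.

\begin{Lem} \label{L1}
If \(t, u \in L\) and \(t \notin V_u\), then \(V_u\) meets \(V_s\) for only finitely many \(s \in \ch(t)\).
\end{Lem}
\begin{proof}
We may assume that \(t = t(\sigma,k)\), where \(\sigma = (s_n) \in \Sigma_\delta\). Keeping \(t\) fixed, we use induction on the level \(\gamma\) of \(u\). The case \(u = o_\gamma\) is trivial, so let \(u = t(\sigma',k')\) with \(\sigma' \in \Sigma_\gamma\).

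If \(\gamma < \delta\), then \(V_u \cap V_{s_n} = \emptyset\) as soon as \(c_\delta(n) > \gamma\).

If \(\gamma = \delta\), then \((\sigma',k') \ne (\sigma,k)\). By \eqref{E1}, the set \(V_u\) can meet \(V_{s_n}\) only if \(n \in A(\sigma',k')\), and \(A(\sigma,k) \cap A(\sigma',k')\) is finite.

If \(\gamma > \delta\), then \(c_\gamma(n) < \delta\) for only finitely many \(n\). Hence \(V_u \cap L[0,\delta)\) is covered by finitely many sets \(V_v\) with \(v \in \ch(u)\). None of them contains \(t\), so the inductive hypothesis applies to each. Since every \(V_{s_n}\) lies in \(L[0,\delta)\), the assertion follows.
\end{proof}

Give \(L\) the topology generated by the sets \(V_t\) and their complements.

\begin{Lem} \label{L2}
The space \(L\) is Hausdorff and every \(V_t\) is compact and open. If a sequence \((t_i)\) in \(L \setminus \{t\}\) converges to \(t\), and \(u_i \in V_{t_i}\) for all \(i\), then \((u_i)\) converges to \(t\).
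\end{Lem}
\begin{proof}
If \(s \ne t\) and the level of \(s\) is at most that of \(t\), then the clopen set \(V_s\) contains \(s\) and not \(t\). So \(L\) is Hausdorff.

We claim that every neighbourhood of a point \(t\) contains \(V_s\) for all but finitely many \(s \in \ch(t)\). It is enough to check this for subbasic neighbourhoods. For a set \(V_u\) containing \(t\) it follows from \eqref{E4}, and for a set \(L \setminus V_u\) containing \(t\) it is Lemma \ref{L1}. The compactness of \(V_t\) follows from the claim and \eqref{E3}, by induction on the level.

For the last assertion we may assume that every \(t_i\) lies in \(V_t\). Then \(t_i \in V_{s_i}\) for some \(s_i \in \ch(t)\). For each child \(s\) of \(t\), the set \(V_s\) is closed and does not contain \(t\), so \(s_i = s\) for only finitely many \(i\). By \eqref{E4} we have \(u_i \in V_{s_i}\), and the claim shows that \(u_i \to t\).
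\end{proof}

Thus \(L\) is locally compact and locally countable. Its compact subsets are countable, and hence metrizable. A finite Radon measure on \(L\) is carried by a \(\sigma\)-compact set, so \(C_0(L)^* = \ell_1(L)\). In particular, every functional on \(C_0(L)\) has countable support.

\textbf{Notation}. Let \(e_t^*\) denote evaluation at \(t \in L\), and let \(x_t \in C_0(L)\) be the indicator function of \(V_t\). Fix \(\epsilon \in (0,1)\). For each \(t \in L\), choose strictly positive numbers \(w(t,u)\), \(u \in V_t\), with \(\sum_{u \in V_t} w(t,u) \leq \epsilon/2\).

Our norming set is
\[\M = \bigl\{ \theta e_t^* + \theta' w(t,u)(e_t^* - e_u^*) : \, t \in L, \ u \in V_t, \ \theta, \theta' \in \{-1,1\} \bigr\}.\]
For \(x \in C_0(L)\) put
\begin{equation} \label{E5}
\|x\|_{\M} = \sup_{\mu \in \M} \mu(x) = \sup_{t \in L} \, \sup_{u \in V_t} \bigl( |x(t)| + w(t,u)|x(t) - x(u)| \bigr).
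\end{equation}
Then \(\|x\|_\infty \leq \|x\|_{\M} \leq (1+\epsilon)\|x\|_\infty\). We write \(X_{\M}\) for \(C_0(L)\) with this norm. To show that \(X_{\M}\) is polyhedral we use the following known criterion (see \cite{dp}, \cite{fv}).

\begin{Prop} \label{P1}
Let \(X\) be a Banach space and let \(B \subset X^*\) satisfy \(\|x\| = \sup_{\mu \in B} \mu(x)\) for all \(x \in X\). Suppose that
\begin{equation} \label{E6}
\sup \{\mu(x) : \, \mu \in B, \ \mu(x) < \|x\|\} < \|x\| \quad \text{for all } x \ne 0.
\end{equation}
Then \(X\) is polyhedral.
\end{Prop}
\begin{proof}
Let \(x \ne 0\) and \(B_x = \{\mu \in B : \, \mu(x) = \|x\|\}\). By \eqref{E6}, the set \(B_x\) is non-empty and
\[\|x+h\| = \|x\| + \sup_{\mu \in B_x} \mu(h)\]
for all \(h\) of sufficiently small norm. Hence, for each \(h\), the function \(\tau \mapsto \|x + \tau h\|\) is affine on some interval \([0,\tau_0]\) with \(\tau_0 > 0\). In the unit sphere of a two-dimensional subspace, every point therefore has a neighbourhood which is the union of two segments. By compactness this sphere is a polygon. A theorem of Klee \cite[Theorem 4.7]{k1} states that a finite-dimensional normed space is polyhedral if all its two-dimensional subspaces are, and this finishes the proof.
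\end{proof}

\begin{Cor} \label{C1}
The space \(X_{\M}\) is polyhedral.
\end{Cor}
\begin{proof}
Suppose that \eqref{E6} fails for \(B = \M\) and some \(x \ne 0\). Then there are signs \(\theta, \theta'\) and measures
\[\mu_i = \theta e_{t_i}^* + \theta' w(t_i,u_i)(e_{t_i}^* - e_{u_i}^*), \qquad u_i \in V_{t_i},\]
such that \(\mu_i(x)\) increases strictly to \(\|x\|_{\M}\). We have
\[\liminf_i |x(t_i)| \geq \|x\|_{\M} - \epsilon \|x\|_\infty > 0.\]
Since \(x\) vanishes at infinity, the points \(t_i\) lie in a compact set. After passing to a subsequence, \((t_i)\) converges to some \(t \in L\), and either \(t_i = t\) for all \(i\), or \(t_i \ne t\) for all \(i\).

In the first case the points \(u_i\) are distinct, because the \(\mu_i\) are, and so \(w(t_i,u_i) \to 0\). In the second case \(u_i \to t\) by Lemma \ref{L2}, and so \(x(t_i) - x(u_i) \to 0\). In both cases
\[\|x\|_{\M} = \lim_i \mu_i(x) = \theta x(t).\]
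All the weights \(w(t,u)\) are strictly positive, so \eqref{E5} now forces \(x\) to be constant on \(V_t\). For large \(i\) we have \(t_i \in V_t\), and then \(u_i \in V_t\) by \eqref{E4}. For such \(i\) we get \(\mu_i(x) = \theta x(t) = \|x\|_{\M}\), a contradiction.
\end{proof}

By Milman's theorem, the extreme points of the dual ball of \(X_{\M}\) lie in the weak\(^*\) closure of \(\M\). So \eqref{E6} also holds when \(B\) is the set of these extreme points. This is the definition of (V)-polyhedrality.

\begin{remark} \label{r1}
The numbers \(w(t,u)(x(t)-x(u))\) would define a Talagrand operator if, for each \(x \ne 0\), they formed a \(c_0\)-family, and one of them were non-zero at a point \(t\) where \(|x|\) is maximal. We require neither condition. Decay is needed only while \(t\) stays in a compact set, so a point \(u\) is free to belong to many sets \(V_t\). The differences may also vanish at all maximal points, as they do for \(x = x_s\). The function is then constant near each of these points, which preserves the gap \eqref{E6} but may leave infinitely many supporting functionals. The next section shows that no renorming removes all of these corners.
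\end{remark}

\section{\(X_{\M}\) has no smooth or strictly convex renorming} \label{S2}
All the negative assertions of Theorem \ref{main} will be derived from one statement.

\begin{Thm} \label{T2}
Let \(p\) be a gauge on \(X_{\M}\). There are vectors \(y\) and \(z_k\), \(k \in \omega\), with \(p(y) = p(z_k) = 1\), such that
\begin{enumerate}
\item infinitely many linearly independent functionals support \(p\) at \(z_0\);
\item \(y \ne z_0\), and \(p = 1\) on the segment joining \(y\) and \(z_0\);
\item \((z_k)\) converges to \(y\) weakly, but not in norm.
\end{enumerate}
\end{Thm}

We shall consider the largest value \(m\) which \(p(x_t)\) approaches when \(V_t\) lies arbitrarily high in \(L\). By choosing children at which this value is almost attained, we first find points at which it is attained. We then use these points as children in turn.

\textbf{Notation}. Fix the gauge \(p\). For \(\alpha < \lambda\) let
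\[T_\alpha = \{t \in L : \, V_t \subset L[\alpha,\lambda)\}, \qquad m_\alpha = \sup_{t \in T_\alpha} p(x_t), \qquad m = \inf_{\alpha < \lambda} m_\alpha.\]
Since \(o_\alpha \in T_\alpha\) and \(\|x_t\|_\infty = 1\) for all \(t\), we have \(0 < m < \infty\).

\begin{Def}
Let \(\beta \leq \alpha < \lambda\) and \(\eta \geq 0\). An \emph{\((\eta,\alpha)\)-pair over \(\beta\)} is a pair \((s,f) \in T_\alpha \times B_p\) such that \(f(x_s) \geq m - \eta\) and
\[|f(x)| \leq \eta \|x\|_\infty \quad \text{for all } x \in C_0(L) \text{ vanishing off } L[\beta,\alpha).\]
\end{Def}

Such a pair is also an \((\eta',\alpha')\)-pair over \(\beta\) whenever \(\eta' \geq \eta\) and \(\beta \leq \alpha' \leq \alpha\).

\begin{Lem} \label{L3}
There is \(\beta < \lambda\) such that \(m_\beta = m\) and \((\eta,\alpha)\)-pairs over \(\beta\) exist for all \(\eta > 0\) and all \(\alpha \in [\beta,\lambda)\).
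\end{Lem}
\begin{proof}
The numbers \(m_\alpha\) are non-increasing in \(\alpha\), and \(\lambda\) has uncountable cofinality. So there is \(\alpha_0 < \lambda\) with \(m_\alpha = m\) for all \(\alpha \geq \alpha_0\).

Fix \(n \in \omega\). For each non-zero limit ordinal \(\alpha < \lambda\), choose \(s_\alpha \in T_\alpha\) with \(p(x_{s_\alpha}) \geq m - 2^{-n}\), and a functional \(f_\alpha\) supporting \(p\) at \(x_{s_\alpha}\). As \(f_\alpha \in \ell_1(L)\), there is \(b(\alpha) < \alpha\) with
\[\sum_{u \in L[b(\alpha),\alpha)} |f_\alpha(\{u\})| \leq 2^{-n}.\]
By Fodor's lemma, \(b\) takes a constant value \(\beta_n\) on an unbounded set.

Now take \(\beta < \lambda\) above \(\alpha_0\) and all the \(\beta_n\). For each \(n\) we have found \((2^{-n},\alpha)\)-pairs over \(\beta\) for unboundedly many \(\alpha\). The observation preceding the lemma gives the result.
\end{proof}

From now on \(\beta\) is as in Lemma \ref{L3}, and all pairs are taken over \(\beta\).

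\begin{Lem} \label{L4}
Let \((\eta_n)_{n \in \omega}\) be non-negative numbers such that \((\eta_n,\xi)\)-pairs exist for all \(n \in \omega\) and \(\xi \in [\beta,\lambda)\). Let \(\alpha \in [\beta,\lambda)\). Then there are \(\delta \in S\) with \(c_\delta(0) \geq \alpha\), a sequence \(\sigma = (s_n) \in \Sigma_\delta\) and functionals \((f_n)\) such that
\begin{enumerate}
\item \((s_n,f_n)\) is an \((\eta_n, c_\delta(n))\)-pair for every \(n\);
\item \(\operatorname{supp} f_n \subset L[0,c_\delta(n+1))\) for every \(n\);
\item for every \(k\), the point \(t = t(\sigma,k)\) lies in \(T_\alpha\), and \(f_n(x_t) \geq m - 2\eta_n\) for all \(n \in A(\sigma,k)\).
\end{enumerate}
\end{Lem}
\begin{proof}
For \(\xi \in [\beta,\lambda)\) and \(n \in \omega\), choose an \((\eta_n,\xi)\)-pair \((s_{\xi,n}, f_{\xi,n})\). For fixed \(\xi\), the set
\[\bigcup_{n \in \omega} \bigl( V_{s_{\xi,n}} \cup \operatorname{supp} f_{\xi,n} \bigr)\]
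is countable, so it is contained in \(L[0,g(\xi))\) for some \(g(\xi) < \lambda\). The set
\[E = \{\gamma \in [\alpha,\lambda) : \, g(\xi) < \gamma \text{ for all } \xi \in [\beta,\gamma)\}\]
is a club. Choose \(\delta \in S\) whose ladder lies in \(E\), and let \((s_n,f_n)\) be the pair \((s_{\xi,n}, f_{\xi,n})\) with \(\xi = c_\delta(n)\). Then (1) holds. Since \(g(c_\delta(n)) < c_\delta(n+1)\), both (2) and \eqref{E1} hold. In particular, \(\sigma = (s_n)\) belongs to \(\Sigma_\delta\).

Let \(t = t(\sigma,k)\). Every point of \(V_t\) has level at least \(c_\delta(0)\), so \(t \in T_\alpha\). Given \(n \in A(\sigma,k)\), write
\[x_t = x' + x_{s_n} + x'', \qquad \text{where } x' = \sum_{j \in A(\sigma,k), \, j < n} x_{s_j}.\]
The function \(x'\) vanishes off \(L[\beta,c_\delta(n))\) and \(\|x'\|_\infty \leq 1\), so \(|f_n(x')| \leq \eta_n\) by (1). The function \(x''\) vanishes on \(L[0,c_\delta(n+1))\), so \(f_n(x'') = 0\) by (2). Since \(f_n(x_{s_n}) \geq m - \eta_n\), we obtain (3).
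\end{proof}

\begin{Lem} \label{L5}
For every \(\alpha \in [\beta,\lambda)\) there is a \((0,\alpha)\)-pair.
\end{Lem}
\begin{proof}
By Lemma \ref{L3} we may apply Lemma \ref{L4} with \(\eta_n = 2^{-n}\). Let \(t = t(\sigma,0)\), and let \(f \in B_p\) be a weak\(^*\) cluster point of the sequence \((f_n)_{n \in A(\sigma,0)}\). By part (3) of Lemma \ref{L4}, we have \(t \in T_\alpha\) and \(f(x_t) \geq m\). If \(x \in C_0(L)\) vanishes off \(L[\beta,\alpha)\), then part (1) gives \(|f_n(x)| \leq 2^{-n}\|x\|_\infty\) for all \(n\), and so \(f(x) = 0\). Thus \((t,f)\) is a \((0,\alpha)\)-pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.]
By Lemma \ref{L5} we may apply Lemma \ref{L4} again, now with \(\eta_n = 0\) for all \(n\) and with \(\alpha = \beta\). Put \(t_k = t(\sigma,k)\). All the points \(s_n\) and \(t_k\) lie in \(T_\beta\), and \(m_\beta = m\). Therefore
\begin{align}
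m &\leq f_n(x_{s_n}) \leq p(x_{s_n}) \leq m \quad \text{for all } n \in \omega, \label{E7} \\
m &\leq f_n(x_{t_k}) \leq p(x_{t_k}) \leq m \quad \text{for all } k \in \omega \text{ and } n \in A(\sigma,k). \label{E8}
\end{align}
Set \(y = x_{s_0}/m\) and \(z_k = x_{t_k}/m\), so that \(p(y) = p(z_k) = 1\).

By \eqref{E8}, the functionals \(f_n\) with \(n \in A(\sigma,0)\) support \(p\) at \(z_0\). We have \(f_n(x_{s_j}) = 0\) for \(j < n\) by part (1) of Lemma \ref{L4}, and for \(j > n\) by part (2). As \(f_n(x_{s_n}) = m > 0\), the \(f_n\) are linearly independent. This proves (1).

Since \(0 \in A(\sigma,0)\), we have \(f_0(y) = f_0(z_0) = 1\) by \eqref{E7} and \eqref{E8}. So \(p \geq 1\) on the segment joining \(y\) and \(z_0\), and \(p \leq 1\) there by convexity. The functions \(y\) and \(z_0\) differ at \(t_0\). This proves (2).

By \eqref{E2}, the function \(x_{t_k} - x_{s_0}\) is the indicator of a non-empty subset of \(\{t_k\} \cup \bigcup_{n > k} V_{s_n}\). These functions have supremum norm one and tend to zero pointwise. Since \(C_0(L)^* = \ell_1(L)\), they tend to zero weakly. This proves (3).
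\end{proof}

\begin{Cor} \label{C2}
No equivalent norm on \(X_{\M}\) is G\^ateaux differentiable, strictly convex, Kadec or LFC, and none has property \((\Delta)\). There is no locally finite tiling of \(X_{\M}\) by bounded convex bodies.
\end{Cor}
\begin{proof}
Let \(p\) be an equivalent norm. Parts (1), (2) and (3) of Theorem \ref{T2} show, in this order, that \(p\) is not G\^ateaux differentiable, not strictly convex and not Kadec. By part (1) and the Krein--Milman theorem, \(p\) fails \((\Delta)\).

Next, let \(p\) be any gauge and let \(z_0\) be as in Theorem \ref{T2}. We claim that there is no finite family \(g_1, \dots, g_r \in X_{\M}^*\) such that
\begin{equation} \label{E9}
p(z_0 + h) \leq 1 \quad \text{for all sufficiently small } h \in \bigcap_{i \leq r} \ker g_i.
\end{equation}
Indeed, \eqref{E9} would force every functional supporting \(p\) at \(z_0\) to vanish on \(\bigcap_{i \leq r} \ker g_i\), and so to lie in the span of \(g_1, \dots, g_r\). This contradicts part (1). In particular, \(p\) is not an LFC norm.

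For tilings we use a standard separation argument (compare \cite{f2}, \cite{ddrs}). Suppose that \(C\) is a member of a locally finite tiling by bounded convex bodies. After a translation, \(0\) is an interior point of \(C\). Let \(p\) be the Minkowski functional of \(C\), and take \(z_0 \in C\) as above. The tiles are closed, so \(z_0\) has an open neighbourhood \(O\) covered by the finitely many tiles \(C, C_1, \dots, C_r\) which contain \(z_0\). For each \(i\) there is a functional \(g_i \ne 0\) with \(g_i \leq g_i(z_0)\) on \(C\) and \(g_i \geq g_i(z_0)\) on \(C_i\). As \(0\) is interior to \(C\), we have \(g_i(z_0) > 0\).

Let \(h \in \bigcap_{i \leq r} \ker g_i\) with \(z_0 + h \in O\). For \(\tau < 1\) close to \(1\), the point \(\tau(z_0+h)\) lies in \(O\) and in no \(C_i\). It therefore lies in \(C\). Letting \(\tau \to 1\) we obtain \eqref{E9}, contrary to the claim.
\end{proof}

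\begin{proof}[Proof of Theorem \ref{main}.]
By Proposition \ref{P0}, the construction of Section \ref{S1} can be carried out with \(\lambda = \omega_2\). Corollary \ref{C1} gives (1), and Corollary \ref{C2} gives (2) and (3).
\end{proof}

\begin{remark}
By the Stone--Weierstrass theorem, the functions \(x_t\) generate a dense subalgebra of \(C_0(L)\). So the density of \(X_{\M}\) is at most \(|L| \leq \max\{\lambda, \mathfrak{c}\}\). Under \(\diamondsuit\) we have \(\mathfrak{c} = \aleph_1\) and may take \(\lambda = \omega_1\). The example then has density \(\aleph_1\), which is the least possible. We do not know whether an example of density \(\aleph_1\) exists in ZFC.
\end{remark}

\end{document}
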